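# A short proof of Bouclet's theorem on threshold eigenfunctions of asymptotically hyperbolic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouclet proved that on an asymptotically hyperbolic manifold every $L^2$ solution of $(-\Delta+V)\psi=\frac{(n-1)^2}{4}\psi$ decays super-exponentially. Here $V$ is a decaying perturbation, possibly of second order and with complex coefficients. We give an elementary proof in two steps, under slightly weaker hypotheses. A one-variable maximum principle bounds all tangential Sobolev norms of the rescaled solution. Integrating the equation from infinity then trades tangential derivatives for exponential decay. We also give a short direct deduction of the absence of a threshold eigenvalue.

## 1. The theorem

Let $(M,G)$ be a connected Riemannian manifold of dimension $n$, and put $\nu=(n-1)/2$. Assume that, for a compact set $K$ with smooth boundary $S$,
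$$
M\setminus K\simeq (R_0,\infty)\times S,\qquad G=dr^2+e^{2r}g(r),
$$
where $g(r)$ is a smooth family of metrics on $S$ and $r=R_0$ corresponds to $\partial K$.

Let $V$ be a differential operator of order at most two, with smooth complex coefficients, such that $-\Delta_G+V$ is elliptic. Assume that on $M\setminus K$
$$
V=e^{-2r}W(r)+a\,\partial_r+b,
$$
where $a,b$ are functions and $W(r)$ is a differential operator of order at most two on $S$. Finally, assume that for some metric $\bar g$ on $S$ and some $\varepsilon>0$,
$$
g(r)\to\bar g,\qquad W(r)\to0,\qquad \partial_rg,\ a,\ b=O(r^{-2-\varepsilon})\qquad\text{as }r\to\infty. \tag{H}
$$
These conditions are meant in every $C^\infty$ seminorm on $S$. For $W$ they refer to its coefficients in local charts.

**Theorem 1.** *Assume (H), and let $\psi\in L^2(M)$ satisfy $(-\Delta_G+V)\psi=\nu^2\psi$. Then for every $\lambda>0$ the functions*
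$$
e^{\lambda r}\psi,\qquad \partial_r(e^{\lambda r}\psi),\qquad(-\Delta_G+V)(e^{\lambda r}\psi)
$$
*belong to $L^2(M\setminus K,d\mathrm{vol}_G)$.*

### Previous results

This is Theorem 1.1 of Bouclet [1]. He assumes, for some $\tau_0>1$, that
$$
\begin{aligned}
\partial_r^j(g-\bar g)&=O(r^{-\tau_0-j})\quad(j\ge0), &\qquad \partial_r^jW&=O(r^{-\tau_0-j})\quad(j\le2),\\
\partial_r^ja&=O(r^{-\tau_0-1-j})\quad(j\le1), & b&=O(r^{-\tau_0-1}).
\end{aligned}
$$
These conditions imply (H) with $\varepsilon=\tau_0-1$. Using Mazzeo's unique continuation theorem at infinity [6], he deduces that $\psi=0$ when the principal symbol is real [1, Corollary 1.2].

Earlier results at the threshold $\nu^2$, due to Pinsky and Donnelly, need global assumptions on $M$; see the introduction of [1]. Eigenvalues above $\nu^2$ are treated by Mazzeo [6] and Kumura [5]. Vasy and Wunsch [8] exclude super-exponentially decaying eigenfunctions under pinched negative curvature. Later papers such as [2, 7] quote the threshold result from [1], and I know of no other proof in this generality.

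The proof in [1] has four parts:

1. A pseudodifferential parametrix gives global Sobolev bounds (Section 3).
2. Hardy's inequality gives energy estimates for tangential derivatives (Lemma 2.6 and Proposition 2.7).
3. The solution is spectrally localized, modulo super-exponentially small errors (Propositions 2.8 and 2.9).
4. Repeated integration by parts gives an inductive expansion of the radial derivative, with operator-valued coefficients and several classes of remainders (Lemma 2.10 and Propositions 2.11 and 2.12).

### What is new

The contribution of this note is the proof. We bound the tangential Sobolev norms *pointwise in $r$* by a maximum principle. This needs no prior information about derivatives at infinity, so the parametrix and Hardy's inequality are not needed. Parts 3 and 4 are then replaced by a single inequality, (6) below.

No result of [1] is used. Beyond calculus, the proof of Theorem 1 uses only the spectral theorem, local elliptic regularity and the basic properties of Sobolev spaces on a closed manifold. It requires no decay rate for $W$ and no bounds on radial derivatives of $W$ or $a$.

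The idea of conjugating by bounded approximations of powers of the tangential Laplacian comes from [1, Proposition 2.7]. The integral equation (5) is the classical Volterra equation of one-dimensional scattering theory at zero energy.

Sections 2 and 3 prove Theorem 1. Section 4 is a supplement, which derives $\psi=0$ without using [6].

## 2. An ordinary differential equation in Hilbert space

Let $Q\ge1$ be a self-adjoint operator on a Hilbert space with norm $\|\cdot\|$. For integers $k\ge0$ put
$$
\|f\|_k=\|Q^kf\|,\qquad \mathcal D=\bigcap_k\operatorname{Dom}(Q^k).
$$
For a linear map $T:\mathcal D\to\mathcal D$, let $\|T\|_k$ be its operator norm with respect to $\|\cdot\|_k$. Primes denote derivatives in $r$.

**Proposition 2.** *Let $u:(R_0,\infty)\to\mathcal D$ be $C^2$ in each norm $\|\cdot\|_k$ and satisfy*
$$
u''=e^{-2r}Q^{1/2}(1+E)Q^{1/2}u+V_1u'+V_2u. \tag{1}
$$
*Here $E(r),V_1(r),V_2(r):\mathcal D\to\mathcal D$ are linear maps such that, for every $k$,*
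$$
\|E(r)\|_k\to0,\qquad \|V_1(r)\|_k+\|V_2(r)\|_k=O(r^{-2-\varepsilon})\qquad\text{as }r\to\infty. \tag{2}
$$
*If $\liminf_{r\to\infty}\|u(r)\|=0$, then $\|u(r)\|_k+\|u'(r)\|_k=O(e^{-Nr})$ for all $k$ and $N$.*

*Proof.* **Step 1: each $\|u(r)\|_k$ is bounded as $r\to\infty$.**

Fix $k$. For $h>0$ let $J=(h+Q^{-k})^{-1}$. Both $J$ and $J^{-1}$ preserve $\mathcal D$ and commute with the powers of $Q$. By the spectral theorem, for $f\in\mathcal D$,
$$
\|Jf\|\le h^{-1}\|f\|,\qquad \|Jf\|\le\|f\|_k,\qquad \lim_{h\to0}\|Jf\|=\|f\|_k .
$$
Write $\widetilde T=JTJ^{-1}$. The first two inequalities give a bound that is uniform in $h$:
$$
\|\widetilde Tf\|=\|hJTf+JTQ^{-k}f\|\le\|Tf\|+\|TQ^{-k}f\|_k\le(\|T\|_0+\|T\|_k)\|f\| .
$$
By (2), we can therefore choose $\mu(r)=Cr^{-2-\varepsilon}$ and then a large $R>0$, both independent of $h$, such that
$$
\|\widetilde E\|_0\le1,\qquad \|\widetilde V_1\|_0,\ \|\widetilde V_2\|_0\le\mu\le1\quad\text{on }[R,\infty),\qquad \int_R^\infty t\mu(t)\,dt\le\frac16 .
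$$

The function $v=Ju$ solves (1) with $\widetilde E,\widetilde V_1,\widetilde V_2$ in place of $E,V_1,V_2$. Put $y=\|v\|^2$. Since $\operatorname{Re}\langle(1+\widetilde E)Q^{1/2}v,Q^{1/2}v\rangle\ge0$, we have on $[R,\infty)$
$$
y''=2\|v'\|^2+2\operatorname{Re}\langle v'',v\rangle\ \ge\ 2\|v'\|^2-2\mu\|v'\|\|v\|-2\mu\|v\|^2\ \ge\ -3\mu y. \tag{3}
$$

Let $\rho>R$. If the maximum of $y$ on $[R,\rho]$ is attained at an interior point $s$, then $y'(s)=0$. Taylor's formula and (3) then give
$$
y(R)=y(s)+\int_R^s(t-R)\,y''(t)\,dt\ \ge\ y(s)-3y(s)\int_R^\infty t\mu(t)\,dt\ \ge\ \tfrac12\,y(s).
$$
So in every case $\max_{[R,\rho]}y\le\max\{2y(R),y(\rho)\}$.

Keep $h$ fixed. Since $y(\rho)\le h^{-2}\|u(\rho)\|^2$, we can let $\rho\to\infty$ along a sequence on which $y(\rho)\to0$. This gives
$$
\|Ju(r)\|^2\le2\|Ju(R)\|^2\qquad(r\ge R).
$$
Now let $h\to0$. We obtain $\|u(r)\|_k^2\le2\|u(R)\|_k^2$ for all $r\ge R$.

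**Step 2: trading derivatives for decay.**

In this step the constants, and the meaning of "large $r$", may depend on $k$. Since $\|Q^{1/2}f\|_j\le\|f\|_{j+1}$, equations (1) and (2) give, for large $r$,
$$
\|u''\|_k\le 2e^{-2r}\|u\|_{k+2}+Cr^{-2-\varepsilon}\big(\|u\|_k+\|u'\|_k\big). \tag{4}
$$
By Step 1, the right side is at most $C'r^{-2-\varepsilon}(1+\|u'\|_k)$. Gronwall's lemma shows that $\|u'\|_k$ is bounded, and hence $\|u''\|_k=O(r^{-2-\varepsilon})$.

The integral $\int_r^\infty(t-r)u''(t)\,dt$ therefore converges in every norm and tends to $0$ as $r\to\infty$. Its second derivative is $u''$, so it differs from $u$ by an affine function of $r$. That function is zero because $\liminf\|u(r)\|=0$. Thus
$$
u(r)=\int_r^\infty(t-r)\,u''(t)\,dt,\qquad u'(r)=-\int_r^\infty u''(t)\,dt. \tag{5}
$$

Put $m_k(r)=\sup_{t\ge r}\big(\|u(t)\|_k+\|u'(t)\|_k\big)$, which is finite and nonincreasing. Inserting (4) in (5) gives
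$$
m_k(r)\le Ce^{-2r}m_{k+2}(r)+Cr^{-\varepsilon}m_k(r).
$$
For large $r$ the last term can be absorbed on the left, so
$$
m_k(r)\le C_k\,e^{-2r}\,m_{k+2}(r). \tag{6}
$$
Applying (6) $N$ times gives $m_k(r)\le C_{k,N}\,e^{-2Nr}m_{k+2N}(r)=O(e^{-2Nr})$. ∎

## 3. Proof of Theorem 1

By ellipticity $\psi$ is smooth on $M$, so only large $r$ matters. Put
$$
A(r)=-\Delta_{g(r)}+W(r),\qquad p=a-\tfrac12\operatorname{tr}_{g}\partial_rg .
$$
By (H), $p=O(r^{-2-\varepsilon})$ in $C^\infty(S)$. On $M\setminus K$ we have
$$
-\Delta_G+V=-\partial_r^2+(p-2\nu)\partial_r+b+e^{-2r}A(r).
$$
Hence $u=e^{\nu r}\psi$ satisfies
$$
u''=e^{-2r}A(r)u+pu'+(b-\nu p)u. \tag{7}
$$

Take $Q=1-\Delta_{\bar g}$ on $L^2(S,d\mathrm{vol}_{\bar g})$. For every $m\in\mathbb Z$, the norm $\|Q^{m/2}f\|$ is equivalent to the Sobolev norm of $H^m(S)$. So $\mathcal D=C^\infty(S)$, and $r\mapsto u(r,\cdot)$ is smooth in each norm $\|\cdot\|_k$. With $B(r)=\Delta_{\bar g}-\Delta_{g(r)}+W(r)$, equation (7) is (1) for
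$$
E=Q^{-1/2}BQ^{-1/2},\qquad V_1=p,\qquad V_2=b-\nu p-e^{-2r}.
$$

The differential operator $B(r)$ has order at most two, and its coefficients tend to $0$ in $C^\infty$. Its norm from $H^{2k+1}(S)$ to $H^{2k-1}(S)$ therefore tends to $0$, which means that $\|E(r)\|_k\to0$. The operators $V_1,V_2$ multiply by functions that are $O(r^{-2-\varepsilon})$ in $C^\infty(S)$. Thus (2) holds.

The measure $d\mathrm{vol}_G=e^{2\nu r}dr\,d\mathrm{vol}_{g(r)}$ is comparable to $e^{2\nu r}dr\,d\mathrm{vol}_{\bar g}$. So $\psi\in L^2$ gives $\int^\infty\|u(r)\|^2dr<\infty$, and in particular $\liminf\|u(r)\|=0$.

Proposition 2 now gives $\|u\|+\|u'\|=O(e^{-Nr})$ for all $N$. Hence $e^{\lambda r}\psi$ and $e^{\lambda r}\partial_r\psi$ lie in $L^2(M\setminus K)$ for every $\lambda$. So do
$$
\partial_r(e^{\lambda r}\psi)=e^{\lambda r}(\lambda\psi+\partial_r\psi)
$$
and
$$
(-\Delta_G+V)(e^{\lambda r}\psi)=e^{\lambda r}\Big(\big(\nu^2-\lambda^2+\lambda(p-2\nu)\big)\psi-2\lambda\,\partial_r\psi\Big).\qquad ∎
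$$

**Remarks.**

(a) Proposition 2 also contains Bouclet's abstract result [1, Theorem 2.5]. In his notation, take $E=Q^{-1/2}(Q(r)-Q)Q^{-1/2}$. His condition (A0) with $s=k-\frac12$, together with (A1) and (A2), gives (2). His $u$ is square integrable and $C^1$ in every norm $\|\cdot\|_k$, hence $C^2$ in every norm by the equation.

(b) Theorem 1 fails for $\varepsilon=0$. Take $g(r)=\bar g$ and a smooth $\psi>0$ equal to $r^{-1}e^{-\nu r}$ for large $r$. Then $\psi\in L^2$ solves the equation with the potential $V=\nu^2+\Delta_G\psi/\psi$, which equals $2r^{-2}$ for large $r$.

## 4. Supplement: the threshold is not an eigenvalue

**Corollary 3.** *In Theorem 1, assume also that $-\Delta_G+V$ has real principal symbol and that the coefficients of $\partial_rW(r)$ tend to $0$ locally uniformly in charts. Then $\psi=0$. In particular, $(n-1)^2/4$ is not an eigenvalue of $-\Delta_G$.*

This contains [1, Corollary 1.2]. The proof uses a monotone functional in the manner of Kato [4]; see also [5]. Like [1], it ends with the classical unique continuation theorem [3, Theorem 17.2.6], in the following form. On a connected manifold, a solution of a homogeneous second order elliptic equation with smooth coefficients and real principal symbol is zero if it vanishes on a nonempty open set.

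*Proof.* Let $\gamma_r$ be the real symmetric bilinear form on $T^*S$ given by the principal symbol of $A(r)$. Then $\gamma_r\to\bar g^{-1}$ in $C^\infty$, and $\partial_r\gamma_r\to0$ uniformly. Let $P(r)$ be the symmetric differential operator on $S$ defined by
$$
\langle Pf,f\rangle=e^{-2r}\int_S\gamma_r(df,d\bar f)\,d\mathrm{vol}_{\bar g}.
$$
For large $r$,
$$
-\langle P'f,f\rangle\ge\langle Pf,f\rangle\ge\tfrac12e^{-2r}\|df\|^2. \tag{8}
$$
The operator $A-e^{2r}P$ has order at most one and bounded coefficients. So (7) and (8) give
$$
\|u''-Pu\|\le Ce^{-r}\langle Pu,u\rangle^{1/2}+Cr^{-2}(\|u\|+\|u'\|).
$$
Fix $R\ge1$ so large that, for $r\ge R$, (8) holds and
$$
\|u''-Pu\|^2\le\langle Pu,u\rangle+\frac{\|u\|^2+\|u'\|^2}{6r^2}.
$$

For $N\ge1$ put $v=e^{Nr}u$ and
$$
z=e^{Nr}(u''-Pu)=v''-2Nv'+N^2v-Pv .
$$
Since $e^{Nr}u'=v'-Nv$, we have for $r\ge R$
$$
\|z\|^2\le\langle Pv,v\rangle+\frac{N^2}{2r^2}\|v\|^2+\|v'\|^2. \tag{9}
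$$

Consider
$$
F=\|v'\|^2+\Big(N^2-\frac Nr\Big)\|v\|^2-\langle Pv,v\rangle .
$$
Its derivative is
$$
F'=4N\|v'\|^2+\frac N{r^2}\|v\|^2-\langle P'v,v\rangle-\frac{2N}r\operatorname{Re}\langle v,v'\rangle+2\operatorname{Re}\langle z,v'\rangle .
$$
In absolute value, the last two terms are at most $2N\|v'\|^2+\frac N{2r^2}\|v\|^2$ and $N\|v'\|^2+\frac1N\|z\|^2$ respectively. By (8) and (9),
$$
F'\ge N\|v'\|^2+\frac N{2r^2}\|v\|^2+\langle Pv,v\rangle-\frac1N\|z\|^2\ge0\qquad(r\ge R).
$$

Proposition 2 with $k=1$ gives $F(r)\to0$ as $r\to\infty$. Hence $F(r)\le0$ for all $r\ge R$ and all $N\ge1$. On the other hand, for fixed $r$,
$$
e^{-2Nr}F(r)=2N^2\|u(r)\|^2+O(N)\qquad\text{as }N\to\infty .
$$
Therefore $u(r)=0$ for every $r\ge R$. Unique continuation gives $\psi=0$ on $M$. ∎
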